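# Markovian Search with Ex-Ante Constraints: One Index Policy Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aminian, Manshadi and Niazadeh (2025) study joint Markov scheduling under constraints that hold in expectation. For affine and smooth strictly convex constraints, they compute a mixture of $O(\varepsilon^{-4}\delta^{-4})$ index policies that loses at most $\varepsilon$ in reward and violates each constraint by at most $\delta$. We show that a single index policy is exactly optimal and exactly feasible, provided each candidate draws one independent uniform number that shifts all of her indices. This holds for every closed constraint set and every matroid. For convex constraints and a capacity $k$, we compute such a policy, up to errors $\varepsilon$ and $\delta$, in time polynomial in the input size, $\log(1/\varepsilon)$ and $\log(1/\delta)$. Because the draws are independent, the realized slack of a selection constraint fluctuates by $O(\sqrt k)$, which is optimal. Under the earlier policy it can fluctuate by $k$. For Pandora's box and all other tree-shaped search processes, we also give an exact linear program of polynomial size.

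## 1. Introduction

A firm that screens candidates one costly step at a time can search optimally with an index policy. It attaches a number to every state and always advances the candidate whose current number is highest (Weitzman 1979; Dumitriu, Tetali and Winkler 2003). Aminian, Manshadi and Niazadeh (2025), henceforth AMN, ask what happens when the firm must also meet *ex-ante* constraints, such as parity, quotas, or a floor on a welfare function.

Their answer is a mixture of index policies. For Pandora's box with one affine constraint, their policy RDIP mixes two of them (their Theorem 1), and they extend this exact solution to several affine constraints. Their most general result (their Theorem 2) covers joint Markov scheduling (JMS) with affine and convex constraints. Its policy, G-RDIP, is approximate, and each extra digit of accuracy in both $\varepsilon$ and $\delta$ multiplies the prescribed number of iterations by $10^8$.

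All of these policies toss one coin for the whole applicant pool. Parity can then hold on average even though every single search hires from only one group. This raises the following question.

> *Can a single index policy, with independent randomness for each candidate, solve every constrained search problem exactly, and can it be computed to high precision?*

We answer both parts in the affirmative.

**Structure of the Optimal Policy (Section 2).** A *lottery index policy* consists of one index $\sigma(s)$ for each state. Candidate $i$ draws $\xi_i$ uniformly from $[0,1]$, and her priority in state $s$ is $\sigma(s)-\xi_i$. Theorem 1 shows that these policies attain every vector of expected visit counts that any policy attains. It also describes that set of vectors by explicit linear inequalities.

**Computation (Section 3).** Theorem 2 computes the indices. For a capacity $k$, the comparison is as follows.

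| | AMN, Theorem 2 | This paper |
|---|---|---|
| Policy | mixture of $O(\varepsilon^{-4}\delta^{-4})$ index policies | one lottery index policy |
| Time, in terms of accuracy | $O(\varepsilon^{-4}\delta^{-4})$ | $\mathrm{poly}(\log\frac1\varepsilon,\log\frac1\delta)$ |
| Nonlinear constraints | strictly convex, $C^1$, diverging gradient | convex, Lipschitz |
| Violation | $\delta$ | $\delta$, and $0$ under Slater's condition |

The algorithm extends to every matroid whose expected rank can be computed in polynomial time. That condition is necessary even for finding the optimal value to this precision.

**Ex-post Slack and a Compact Linear Program (Section 4).** Under a lottery index policy, every selection constraint has realized slack within $O(\sqrt k)$ of its mean, with Bernstein-type tails (Theorem 3). For tree-shaped chains with $d$ states in total, we describe the attainable vectors by a linear program of size $O(kd^2)$ (Theorem 4). As a special case, this extends the single-unit auction formulation of Alaei et al. (2012) to $k$ units.

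**Algorithmic and Managerial Takeaway.** Whatever the ex-ante constraints, a firm can publish one table of indices and give each applicant a lottery number. No reward is lost, and no pool-wide coin toss is needed.

Our proofs build on Border's (1991) theory of reduced-form auctions and on the winner-selecting dice of Dughmi, Kempe and Qiang (2019). Section EC.1 discusses these and other related works.

## 2. Markovian Search with Arbitrary Ex-ante Constraints

### 2.1. Setting and Notations

Each candidate $i\in[n]$ is an independent finite absorbing Markov chain with non-terminal states $S_i$ and start state $s_i^0\in S_i$. We delete unreachable states. Let $S$ be the disjoint union of the $S_i$, and let $d=|S|$. Let $Q$ be the block-diagonal matrix of transition probabilities within $S$, and let $\alpha$ be the indicator row vector of the start states.

Inspecting a candidate advances her chain by one step. She is *selected* when the chain enters a terminal state. The selected set must be independent in a loopless matroid on $[n]$ with rank function $\operatorname{rk}$. A candidate is *available* if she is not in the span of the selected set. A policy repeatedly inspects an available candidate or stops, and it may use the whole history and random coins. A capacity $k$ corresponds to the $k$-uniform matroid.

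The *visit vector* $x\in\mathbb R^S$ of a policy lists the expected number of inspections made in each state. Let $\mathcal P$ be the set of all visit vectors. The probability of entering a terminal state is linear in $x$, so rewards and constraints on terminal states can be written in terms of $x$. Given rewards $R\in\mathbb R^S$ of arbitrary signs and a closed set $\mathcal F$ that meets $\mathcal P$, the problem is
$$\mathrm{OPT}=\max\{R\cdot x:\ x\in\mathcal P\cap\mathcal F\}.\tag{OPT}$$

We sample all trajectories in advance and let the policy uncover them. Write $\omega^i=(\omega^i_0,\dots,\omega^i_{T_i-1})$ for the non-terminal part of the trajectory of $i$. We write $\omega^i\subseteq U$ when all its states lie in $U$.

Finally, for $q\in[0,1]^n$, let $\rho(q)$ be the expected rank of a random set that contains each $i$ independently with probability $q_i$.

### 2.2. Lottery Index Policies

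> **Algorithm 1: Lottery Index Policy (LIP).**
> **Input:** a table $\sigma\in\mathbb R^S$.
> 1. Draw $\xi_1,\dots,\xi_n$ independently and uniformly from $[0,1]$. The *priority* of $s\in S_i$ is $\sigma(s)-\xi_i$.
> 2. While some available candidate is in a state of positive priority, inspect the available candidate whose current priority is highest.

Given $\xi$, this policy is deterministic and stationary, so it belongs to the policy class of AMN. Denote its visit vector by $x^\sigma$.

To describe $x^\sigma$, define for $y\in[0,1]^S$ the vector
$$X(y)(s)=\mathbb E\Big[\sum_{t<T_i}\mathbf 1\{\omega^i_t=s\}\,\min_{t'\le t}y(\omega^i_{t'})\Big],\qquad s\in S_i .$$
For $U\subseteq S$, the vector $x^U=X(\mathbf 1_U)$ counts visits when each chain is run on its own until it leaves $U$. Put $\bar x=x^S$. Then, coordinatewise,
$$X(y)=\int_0^1x^{\{y>u\}}\,du,\qquad |X(y)-X(y')|\le\|y-y'\|_\infty\,\bar x.\tag{1}$$

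The *score* of candidate $i$ is $K_i=\min_t\sigma(\omega^i_t)-\xi_i$. From the scores we define
$$H_\theta=\{j:K_j>\theta\},\qquad \tau_i=\min\{\theta\ge0:\ i\notin\operatorname{span}(H_\theta\setminus i)\},\qquad G_i(b)=\Pr[b-\xi_i>\tau_i].\tag{2}$$
The threshold $\tau_i$ depends only on the other candidates. Hence $G_i$ is nondecreasing and 1-Lipschitz, with $G_i(0)=0$.

**Lemma 1 (Visits under a LIP).** *Almost surely, step $t$ of candidate $i$ is executed if and only if $\min_{t'\le t}\sigma(\omega^i_{t'})-\xi_i>\tau_i$. Consequently $x^\sigma=X(y)$, where $y(s)=G_i(\sigma(s))$ for $s\in S_i$.*

Our plan is to invert the two maps $\sigma\mapsto y\mapsto X(y)$. Omitted proofs are in Section EC.2.

### 2.3. Reduction to a Static Selection Problem

For $U\subseteq S$, let $h^U(s)$ be the probability that a chain started at $s$ is absorbed without visiting $S\setminus U$. In particular $h^U(s)=0$ for $s\notin U$. Put $q_i(U)=h^U(s_i^0)=\Pr[\omega^i\subseteq U]$. We use two families of inequalities:
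$$0\le x\le\alpha+xQ,\tag{Flow}$$
$$x(I-Q)h^U\le\rho(q(U))\qquad\text{for all }U\subseteq S.\tag{Rank}$$

**Lemma 2 (Nested Stopping Sets).** *Every $x$ satisfying (Flow) equals $X(y)$ for some $y\in[0,1]^S$. For rational data, a rational $y$ can be computed in polynomial time.*

A vector $y$ defines a static selection problem, as follows.

- A *level* is a pair $(i,u)$ with $u\in y(S_i)$. Let $\mathcal L$ be the set of levels, and put $\operatorname{lev}(s)=(i,y(s))$ for $s\in S_i$.
- The *type* of candidate $i$ is the level $(i,Y_i)$, where $Y_i=\min_ty(\omega^i_t)$. Let $f(i,u)=\Pr[Y_i=u]$, which may be zero.
- For $A\subseteq\mathcal L$, let $g(A)=\mathbb E[\operatorname{rk}\{i:(i,Y_i)\in A\}]$. This function is monotone and submodular.

The associated Border polytope is
$$\mathcal B=\Big\{v\in[0,1]^{\mathcal L}:\ \sum_{\ell\in A}f(\ell)v(\ell)\le g(A)\ \text{ for all }A\subseteq\mathcal L\Big\}.$$
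Define $v^y\in[0,1]^{\mathcal L}$ by $v^y(i,u)=u$.

**Proposition 1 (From Search to Selection).**
*(i) Every $x\in\mathcal P$ satisfies (Flow) and (Rank).*
*(ii) If $X(y)$ satisfies (Rank), then $v^y\in\mathcal B$.*

### 2.4. Optimal Policy for the Constrained Problem

For $w\in\mathbb R^{\mathcal L}$, take the scores $K_i=w(i,Y_i)-\xi_i$, define $G_i$ by (2), and put $\Gamma(w)(i,u)=G_i(w(i,u))$.

**Proposition 2 (Uniform Noise Reaches Every Point).** *For every $v\in\mathcal B$ there is $w\in[0,d+1]^{\mathcal L}$ with $\Gamma(w)=v$.*

The proof obtains $w$ by minimizing a convex potential. Since the noise is bounded, the minimum is attained even when $v$ lies on the boundary of $\mathcal B$.

Call a vector in $\mathbb R^{\mathcal L}$ *increasing* if it is strictly increasing in $u$ for each $i$. If $\Gamma(w)$ is increasing, then so is $w$, because each $G_i$ is nondecreasing. The table $\sigma=w\circ\operatorname{lev}$ then has exactly the scores $w(i,Y_i)-\xi_i$. Lemma 1 therefore gives
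$$x^{w\circ\operatorname{lev}}=X(\Gamma(w)\circ\operatorname{lev})\qquad\text{whenever }\Gamma(w)\text{ is increasing.}\tag{3}$$

**Theorem 1 (One Index Policy Suffices).** *For every JMS instance, every matroid and every $x\in\mathbb R^S$, the following are equivalent:*

*(a) $x\in\mathcal P$;*

*(b) $x$ satisfies (Flow) and (Rank);*

*(c) $x=x^\sigma$ for some $\sigma\in[0,d+1]^S$.*

*In particular, some lottery index policy is exactly feasible and exactly optimal for (OPT).*

*Proof.* Clearly (c) implies (a), and (a) implies (b) by Proposition 1(i). Assume (b). Lemma 2 gives $x=X(y)$, and Proposition 1(ii) gives $v^y\in\mathcal B$. Proposition 2 gives $w$ with $\Gamma(w)=v^y$. The vector $v^y$ is increasing and $v^y\circ\operatorname{lev}=y$, so (3) yields (c).

Thus $\mathcal P$ is a polyhedron contained in $[0,\bar x]$. It is compact, so the maximum in (OPT) is attained. ∎

## 3. Computing the Optimal Policy

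From now on all data are rational. A family of matroids is *tractable* if $\rho$ can be evaluated exactly at rational points in polynomial time.

Uniform, partition and laminar matroids are tractable. The rank of the random set inside a laminar set is a truncated sum of independent ranks inside its children, so its distribution is obtained by convolution. This covers a total capacity together with nested caps on groups.

**Proposition 3 (Computing the Indices).** *Suppose the matroid is tractable. Given rational $y$, rational $v\in\mathcal B$ and $\gamma\in(0,1)$, one can compute a rational $w$ and the vector $\Gamma(w)$, in time polynomial in the input size and $\log(1/\gamma)$, such that:*

*(i) $\|\Gamma(w)-v\|_\infty\le\gamma$;*

*(ii) every defining inequality of $\mathcal B$ that is tight at $v$ is tight at $\Gamma(w)$.*

> **Algorithm 2: Computing the Table.**
> 1. Optimize over $\mathcal P$ to obtain a target vector $x$. Test membership in $\mathcal P$ by Lemma 2 and submodular minimization.
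> 2. Find $y$ with $X(y)=x$ by Lemma 2.
> 3. Apply Proposition 3 to $v^y$ and return $\sigma=w\circ\operatorname{lev}$.

Let $\mathcal F=\{x:F_j(x)\le0,\ j\in[m]\}$. We assume that each $F_j:\mathbb R^S\to\mathbb R$ is convex, can be evaluated to any number of bits in polynomial time, and is $\Lambda$-Lipschitz on $\mathcal P$. The number $\Lambda$ is part of the input, in binary. Affine constraints are a special case.

**Theorem 2 (High-Precision Optimality and Feasibility).** *For a tractable family of matroids and $\varepsilon,\delta\in(0,1)$, there are deterministic algorithms with the following guarantees.*

*(a) In time polynomial in the input size, $\log(1/\varepsilon)$ and $\log(1/\delta)$, one computes a rational table $\sigma$ and its visit vector, with*
$$R\cdot x^\sigma\ge\mathrm{OPT}-\varepsilon,\qquad F_j(x^\sigma)\le\delta\quad\text{for all }j.$$

*(b) Suppose we are given $\zeta\in(0,1)$ such that some point of $\mathcal P$ has $F_j\le-\zeta$ for all $j$. Then (a) holds with $\delta=0$, and $\log(1/\zeta)$ replaces $\log(1/\delta)$ in the running time.*

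*(c) Suppose all constraints are affine. In time polynomial in the input size and $\log(1/\varepsilon)$, one computes an exactly optimal and exactly feasible mixture of at most $2d$ rational LIPs. The visit vector of each component is within $\ell_1$-distance $\varepsilon$ of that of the mixture.*

*Conversely, if the guarantee in (a) can be met for a family of matroids, even with $m=0$, then the family is tractable.*

The proofs are in Section EC.3.

**Remark 1 (Exact Tables Can Be Irrational).** Take $k=1$ and two candidates, each selected upon her first inspection. Selection probabilities $(3/4,1/4)$ force their indices to differ by $1-1/\sqrt2$. This explains the error $\delta$ in (a), and the use of several tables with nearly equal visit vectors in (c).

**Remark 2 (Intractable Matroids).** For a graphic matroid, a partial derivative of $\rho$ is the probability that two given vertices are disconnected. Computing it is #P-hard (Valiant 1979). Gopalan, Nisan and Roughgarden (2015) identified this kind of barrier for auctions.

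## 4. Consequences under a Capacity Constraint

In this section the matroid is $k$-uniform. The proofs are in Section EC.4.

### 4.1. Ex-post Slack

Give each terminal state a weight in $[-1,1]$, and let $Z$ be the total weight of the terminal states entered. Parity, quota and budget constraints on selection are constraints on $\mathbb EZ$, and so are their value-specific versions.

**Theorem 3 (Concentration).** *Under every LIP, $\operatorname{Var}Z\le4k$, and for every $t>0$,*
$$\Pr\big[|Z-\mathbb EZ|\ge\sqrt k+2t\big]\le4\exp\Big(-\frac{t^2}{2k+4t/3}\Big).$$
*For the mixture in Theorem 2(c), the same bounds hold with $4k+\varepsilon^2$ in place of $4k$ and $\sqrt k+\varepsilon$ in place of $\sqrt k$.*

**Example 1 (A Shared Coin).** Take two groups of $k$ boxes, each with value $1$ and cost $1/2$, and require parity in selection. Let $Z$ be the difference between the numbers hired from the two groups. The optimal multiplier is $0$, and each extreme tie-breaking rule of RDIP fills all $k$ positions from one group. So RDIP has $\mathbb EZ=0$ but $|Z|=k$ in every run.

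**Example 2 (The Order $\sqrt k$ Is Optimal).** Take two groups of $k/2$ boxes, each with cost $1/4$ and a uniformly random value in $\{-1,1\}$. Every unconstrained optimal policy opens all boxes and selects those of value $1$. This satisfies parity. Hence every constrained optimal policy has $\operatorname{Var}Z=k/4$.

### 4.2. A Compact Linear Program for Pandora's Box and Multistage Search

A chain is *tree-shaped* if its start state has no predecessor and every other non-terminal state has exactly one. Pandora's box is tree-shaped. Any acyclic chain with a bounded number of stages unfolds into a tree of polynomial size.

In a tree-shaped chain, $\omega^i$ is determined by its last state. Let $a(s)=1-\sum_{s'}Q(s,s')$. Then $\varphi(s)=a(s)\bar x(s)$ is the probability that the last state is $s$.

The program adds candidates one at a time and tracks all capacities $j\le k$ together. Write $S_{\le i}=S_1\cup\dots\cup S_i$. For $0\le i\le n$, $0\le j\le k$ and $s\in S_{\le i}$, the variable $z^{i,j}(s)$ represents the probability that $s$ is a last state and wins one of $j$ positions among the first $i$ candidates. We fix $z^{i,0}=0$. For $i,j\ge1$, abbreviate
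$$\Delta^{i,j}(s)=z^{i-1,j}(s)-z^{i-1,j-1}(s)\quad(s\in S_{\le i-1}),\qquad \Delta^{i,j}(\bot)=1-\sum_{s\in S_{\le i-1}}\Delta^{i,j}(s).$$
This represents the distribution of the holder of position $j$, with $\bot$ denoting a vacancy. The variable $e^{i,j}(s,s')$ is the mass of holder $s$ that a newcomer with last state $s'$ displaces. For all $i\in[n]$ and $j\in[k]$, we require
$$
\begin{aligned}
&0\le e^{i,j}(s,s')\le\Delta^{i,j}(s)&&s\in S_{\le i-1}\cup\{\bot\},\ s'\in S_i,\\
&z^{i,j}(s)=z^{i-1,j}(s)-\textstyle\sum_{s'\in S_i}\varphi(s')\,e^{i,j}(s,s')\qquad&&s\in S_{\le i-1},\\
&z^{i,j}(s')=\varphi(s')\textstyle\sum_{s\in S_{\le i-1}\cup\{\bot\}}e^{i,j}(s,s')&&s'\in S_i.
\end{aligned}\tag{LP}
$$

**Theorem 4 (Compact Formulation).** *Suppose all chains are tree-shaped. Then $x\in\mathcal P$ if and only if $x$ satisfies (Flow) and some solution of (LP) has $z^{n,k}(s)=a(s)x(s)$ for all $s$. The system has $O(kd^2)$ variables and constraints.*

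With any number of affine constraints, (OPT) is therefore a single explicit linear program.

## 5. Conclusion and Future Directions

Ex-ante constraints change the indices of an optimal search policy, but one table and one independent draw per candidate always suffice.

Three questions remain open. We do not know whether $\mathcal P$ has a polynomial-size linear formulation for chains that are not trees. Algorithm 2 uses the ellipsoid method, and we make no claim about its practical speed, so a combinatorial replacement would be useful. Finally, Theorem 3 concerns selections only, and ex-post guarantees for interviews need further ideas.

---

# Electronic Companion

## EC.1. Further Related Work

**Constrained bandits and search.** For $k=1$, Denardo, Feinberg and Rothblum (2013) show that $m$ affine constraints can be met by mixing $m+1$ priority rules, which they find by column generation. Our inequalities (Rank) are a matroid analogue of the conservation laws of Bertsimas and Niño-Mora (1996). Lemma 1 adapts the running-minimum argument of Weber (1992), used for JMS by Dumitriu, Tetali and Winkler (2003) and for matroids by Gupta et al. (2019). Lemma 2 is a form of the policy splitting of Feinberg and Rothblum (2012), specialized to stopping rules. Sato and Shirakawa (2026) study a different polytope, namely the inspection probabilities of an optimizing searcher as the information structure varies.

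**Reduced-form auctions.** Border's theorem was extended to multiple units and beyond by Alaei et al. (2012) and Che, Kim and Mierendorff (2013). The passage to threshold sets in Proposition 1 is standard in that literature; see Cai, Daskalakis and Weinberg (2011). For $k=1$, (LP) is the token-passing program of Alaei et al., who treat $k>1$ with a separation oracle. For chains that reveal a type and then allow selection, Theorem 4 gives a polynomial-size formulation of $k$-unit reduced forms. We know of no earlier one.

**Independent scores.** In static selection, Aires, Jonasson and Nerman (2002) show that independent scores can achieve prescribed inclusion probabilities. Dughmi, Kempe and Qiang (2019), the closest precedent for our policy, prove that independent dice implement every feasible interim rule of a matroid. They construct the dice efficiently for a single winner. Propositions 2 and 3 show that shifted uniform dice suffice, and compute them to high precision for every tractable matroid. Inverting choice probabilities through a convex potential is a known device in discrete choice (see Hofbauer and Sandholm 2002).

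**The ellipsoid method.** Combined with a linear optimization oracle such as that of AMN, the ellipsoid method would already give a *mixture* of index policies at high precision. We do not claim that step as new. It yields neither a single index policy nor Theorems 3 and 4.

## EC.2. Missing Proofs of Section 2

**Proof of Lemma 1.** Almost surely all priorities are nonzero, and priorities of different candidates are distinct. For $\theta\ge0$, call *time $\theta$* the first moment at which no available candidate has current priority above $\theta$. Let $B_\theta$ be the selected set at that moment.

Until time $\theta$, only states of priority above $\theta$ have been inspected, so $B_\theta\subseteq H_\theta$. At time $\theta$, no member of $H_\theta$ is available. Hence $\operatorname{span}B_\theta=\operatorname{span}H_\theta$.

Let $b$ be the least priority among $\omega^i_0,\dots,\omega^i_t$. Since $\tau_i$ is either $0$ or another candidate's score, $b\ne\tau_i$. There are three cases.

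- If $b<0$, step $t$ is never executed.
- If $0<b<\tau_i$, the step has not been executed by time $b$. From then on $i$ is unavailable, because $i\in\operatorname{span}H_b=\operatorname{span}B_b$.
- If $b>\tau_i$, consider time $\tau_i$. If $i$ is selected, the step has been executed. Otherwise $B_{\tau_i}\subseteq H_{\tau_i}\setminus i$, so $i$ is available. Her current priority is then at most $\tau_i<b$, so she has moved beyond step $t$.

This proves the first claim. The pair $(\xi_i,\tau_i)$ is independent of $\omega^i$. Given $\omega^i$, the step is therefore executed with probability $G_i(\min_{t'\le t}\sigma(\omega^i_{t'}))=\min_{t'\le t}y(\omega^i_{t'})$. ∎

**Proof of Lemma 2.** We treat each candidate separately. We maintain a residual $x$ and a mass $\beta\ge0$ with $0\le x\le\beta\alpha+xQ$, starting from $\beta=1$.

Suppose $x\neq0$, and let $U$ be its support. Restricting to $U$ gives $x_U(I-Q_U)\le\beta\alpha_U$. The matrix $(I-Q_U)^{-1}$ is nonnegative, and $x^U$ equals $\alpha_U(I-Q_U)^{-1}$ on $U$. Hence $x\le\beta x^U$, and
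$$\lambda=\min_{s\in U}\frac{x(s)}{x^U(s)}\in(0,\beta].$$

Replace $(x,\beta)$ by $(x-\lambda x^U,\beta-\lambda)$. On $U$ the invariant survives, because $x^U=\alpha+x^UQ$ there. Off $U$ it survives because the residual is zero. The support shrinks strictly.

After at most $|S_i|$ rounds, the original vector is $\sum_j\lambda_jx^{U_j}$, with $U_1\supsetneq U_2\supsetneq\cdots$ and $\sum_j\lambda_j\le1$. By (1), it equals $X(y)$ for $y=\sum_j\lambda_j\mathbf 1_{U_j}$.

To bound bit lengths, choose a state $s_j$ that leaves the support in round $j$. For the original $x$, the weights solve the nonsingular triangular system $x(s_j)=\sum_{l\le j}\lambda_lx^{U_l}(s_j)$. Its coefficients have polynomial length. So do the weights, by Cramer's rule, and hence so do the residuals. ∎

**Proof of Proposition 1.** (i) Condition on the other trajectories and on the policy's coins. The number of inspections of $i$ is then a stopping time for her chain.

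Let $\mu(s)$ be the probability that the chain containing $s$ is left in state $s$. Counting arrivals and departures gives $\mu=\alpha+xQ-x$, which proves (Flow).

Let $x_i$ be the part of $x$ on $S_i$. By the strong Markov property,
$$
\begin{aligned}
x_i(I-Q)h^U&=q_i(U)-\Pr[i\text{ is unselected and the uninspected part of }\omega^i\text{ lies in }U]\\
&\le\Pr[i\text{ is selected and }\omega^i\subseteq U].
\end{aligned}\tag{4}
$$
The selected set is independent, so the right-hand sides sum to at most $\mathbb E[\operatorname{rk}\{i:\omega^i\subseteq U\}]=\rho(q(U))$. This proves (Rank).

(ii) Suppose $v^y$ violates the inequality of some $A\subseteq\mathcal L$. Let $A_i$ be the part of $A$ belonging to candidate $i$. We have
$$g(A)=g(A\setminus A_i)+\pi_i\sum_{\ell\in A_i}f(\ell),$$
where $\pi_i$ is the probability that $i$ is not spanned by the other candidates with types in $A$. The contribution of $A_i$ to the violation is thus $\sum_{(i,u)\in A_i}f(i,u)(u-\pi_i)$. Replacing $A_i$ by $\{(i,u)\in\mathcal L:u\ge\pi_i\}$ cannot reduce it.

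Make this replacement for each $i$ in turn, and put $U=\{s:\operatorname{lev}(s)\in A\}$. Each $U\cap S_i$ is now an upper level set of $y$ on $S_i$. So $\omega^i\subseteq U$ exactly when $(i,Y_i)\in A$, and $g(A)=\rho(q(U))$.

Apply (4) to the rule that runs chain $i$ alone until it leaves $V=\{y>u\}$. On $S_i$, the sets $U$ and $V$ are nested. If $V\subseteq U$ there, the inspected part of the trajectory lies in $U$. If $U\subseteq V$ there, an unselected chain stops outside $U$. In both cases (4) is an equality, with value $\Pr[Y_i>u,\ \omega^i\subseteq U]$. Integrating over $u$ as in (1) and summing over $i$ gives
$$X(y)(I-Q)h^U=\sum_i\mathbb E\big[Y_i\,\mathbf 1\{(i,Y_i)\in A\}\big]=\sum_{\ell\in A}f(\ell)v^y(\ell)>\rho(q(U)).$$
So $X(y)$ violates (Rank). ∎

**Proof of Proposition 2.** Let $\mathcal T=\{\ell:f(\ell)>0\}$. The functions $G_i$ depend only on the coordinates of $w$ in $\mathcal T$. For $w\in\mathbb R^{\mathcal T}$, define
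$$\Phi(w)=\mathbb E\int_0^\infty\operatorname{rk}(H_\theta)\,d\theta,\qquad \Psi(w)=\Phi(w)-\sum_{\ell\in\mathcal T}f(\ell)v(\ell)w(\ell).$$
By the greedy algorithm, the integral is the maximum total score of an independent set. So $\Phi$ is convex and nondecreasing. The integral also equals $(K_i-\tau_i)^+$ plus a term that does not depend on $K_i$. Therefore
$$\partial_\ell\Psi(w)=f(\ell)\big(\Gamma(w)(\ell)-v(\ell)\big).\tag{5}$$

We claim that any $w$ can be moved into $[0,d]^{\mathcal T}$ without increasing $\Psi$. First raise all negative coordinates to $0$. This leaves $\Phi$ unchanged and does not increase $\Psi$.

Next, suppose $b<b'$ are consecutive values in $\{0\}\cup w(\mathcal T)$, with $\kappa=b'-b-1>0$. Let $A=\{\ell\in\mathcal T:w(\ell)\ge b'\}$. For $b<\theta<b+\kappa$, the set $H_\theta$ consists exactly of the candidates with types in $A$. Lowering $w$ by $\kappa$ on $A$ removes this interval from the integral. Hence $\Psi$ changes by
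$$-\kappa\Big(g(A)-\sum_{\ell\in A}f(\ell)v(\ell)\Big)\le0.$$
The other gaps are unaffected. Once every gap is at most $1$, the claim follows.

Thus $\Psi$ has a global minimizer in $[0,d]^{\mathcal T}$. By (5), it satisfies $\Gamma(w)=v$ on $\mathcal T$. Since $\tau_i\le d$, the continuous function $G_i$ maps $[0,d+1]$ onto $[0,1]$. For each $(i,u)\notin\mathcal T$, choose $w(i,u)$ in that interval with $G_i(w(i,u))=v(i,u)$. ∎

## EC.3. Missing Proofs of Section 3

We use three standard tools.

- **(T1)** A submodular function with a polynomial-time value oracle can be minimized in polynomial time (Schrijver 2000).
- **(T2)** Linear programs over a rational polyhedron can be solved exactly in polynomial time, given a polynomial-time separation oracle and a polynomial bound on the length of each defining inequality (Grötschel, Lovász and Schrijver 1988, Theorem 6.4.9).
- **(T3)** Let $C$ be a convex body with a membership oracle and known balls $B(c,r_0)\subseteq C\subseteq B(c,r_1)$. Let $\phi$ be a convex function with an evaluation oracle of arbitrary precision. In oracle time polynomial in the input size and $\log(1/\eta)$, one finds a rational $x$ within distance $\eta$ of $C$ such that $\phi(x)\le\phi(x')+\eta$ whenever $B(x',\eta)\subseteq C$ (ibid., Theorem 4.3.13).

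If $\phi$ is $\Lambda$-Lipschitz on $C$, then (T3) yields an approximate minimizer that lies *in* $C$. To see this, apply it to $c+(1-\kappa)(C-c)$ with $\kappa<1/2$ and $\eta\le\kappa r_0$. The output lies in $C$, and it competes with every point of $c+(1-2\kappa)(C-c)$. Its value is therefore at most $\min_C\phi+\eta+2\kappa r_1\Lambda$. We use (T3) in this form.

**Proof of Proposition 3.**

*Step 1: evaluation.* The probabilities $f$ are differences of the numbers $q_i(\{y\ge u\})$, which solve linear systems. Each $g(A)$ is one value of $\rho$.

For rational $w$, the vector $p(\theta)=(\Pr[K_i>\theta])_i$ is piecewise linear, with at most $2d$ rational breakpoints. We have
$$\Phi(w)=\int_0^\infty\rho(p(\theta))\,d\theta,\qquad G_i(b)=\int_{(b-1)^+}^{b^+}\partial_i\rho(p(\theta))\,d\theta .$$
Since $\rho$ is multilinear, $\partial_i\rho$ is a difference of two values of $\rho$. On each piece, both integrands are polynomials of degree at most $n$. Interpolation therefore gives $\Phi(w)$ and $\Gamma(w)$ exactly in polynomial time.

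*Step 2: minimization.* By (5), $\Psi$ is $\sqrt d$-Lipschitz. Use (T3) to find $w\in[0,d]^{\mathcal T}$ whose value is within $\eta=\frac12\gamma^2\min_{\mathcal T}f$ of the minimum over this box. By the proof of Proposition 2, that is the global minimum.

*Step 3: tight sets.* Let $\mathcal T^+=\{\ell\in\mathcal T:v(\ell)>0\}$. Set $w=0$ on $\mathcal T\setminus\mathcal T^+$. This does not increase $\Psi$, and it makes $\Gamma(w)=0$ there.

Call a set *tight* if its inequality in $\mathcal B$ is an equality at $v$. By submodularity, the tight subsets of $\mathcal T^+$ are closed under union and intersection. Compute a maximal chain $\emptyset=A_0\subsetneq\dots\subsetneq A_r$ of them. To extend $A_j$, use (T1) to find the least tight superset of $A_j\cup\{\ell\}$, if there is one, for each $\ell\in\mathcal T^+\setminus A_j$. Keep a smallest of these.

For each $j\in[r]$, add $d+1$ to $w$ on $A_j$. Such a move raises $\Phi$ by at most $(d+1)g(A_j)$. By tightness, it does not increase $\Psi$.

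After these moves, each coordinate in $A_j$ is at least $1$ and exceeds every coordinate in $\mathcal T\setminus A_j$ by at least $1$. So the candidates with types in $A_j$ almost surely have positive scores, above all others. The greedy set $\{i:K_i>\tau_i\}$ contains a basis of them. Hence
$$\sum_{\ell\in A_j}f(\ell)\Gamma(w)(\ell)=g(A_j)=\sum_{\ell\in A_j}f(\ell)v(\ell).$$

Now let $A\subseteq\mathcal L$ be any tight set. Then $A'=A\cap\mathcal T^+$ is tight, because $g$ is monotone. The set $A'$ is a union of blocks $A_j\setminus A_{j-1}$. Otherwise $A'\cup A_r$ or some $(A'\cap A_j)\cup A_{j-1}$ would extend the chain. Levels outside $\mathcal T^+$ contribute zero to both weighted sums, so $A$ is tight at $\Gamma(w)$. This also covers the bounds $v(\ell)=1$ for $\ell\in\mathcal T$, since $g(\{\ell\})=f(\ell)$.

*Step 4: accuracy.* Fix $\ell=(i,u)\in\mathcal T$, and let $e=\Gamma(w)(\ell)-v(\ell)$. The function $G_i$ is 1-Lipschitz and does not depend on $w(\ell)$. By (5), replacing $w(\ell)$ by $w(\ell)-e$ would lower $\Psi$ by at least $f(\ell)e^2/2$. This is at most $\eta$, so $|e|\le\gamma$.

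For $\ell\notin\mathcal T$, set $w(\ell)=0$ if $v(\ell)=0$, and $w(\ell)=1+\max_{\mathcal T}w$ if $v(\ell)=1$. Otherwise, solve $G_i(w(\ell))=v(\ell)$ to within $\gamma$ by bisection. These choices do not change any $G_i$. ∎

**Proof of Theorem 2.**

*Separation.* Given a rational $x$, check (Flow) and compute $y$ by Lemma 2. Test whether $v^y\in\mathcal B$ by (T1). If so, Proposition 2 and (3) show that $x\in\mathcal P$. If not, the proof of Proposition 1(ii) constructs a violated inequality of (Rank). The numbers $\pi_i$ it uses are partial derivatives of $\rho$.

Every inequality of (Rank) has polynomial length. Indeed, $h^U$ solves a linear system, and the denominator of $\rho(q)\in[0,n]$ divides the product of the denominators of the $q_i$.

*An inner ball.* The vector $x^\circ=\frac12\alpha(I-Q/2)^{-1}$ is positive, since all states are reachable, and it satisfies $\alpha+x^\circ Q=2x^\circ$. So (Flow) holds on a ball of radius $2^{-\mathrm{poly}}$ around $x^\circ$.

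If $x=X(y)$, then $x/n\in\mathcal P$: choose one candidate and $u\in[0,1]$ uniformly, and inspect her while $y>u$. By Lemma 2, $\mathcal P$ thus contains a known ball of radius $2^{-\mathrm{poly}}$. Also $\mathcal P\subseteq[0,\bar x]$, so (T3) applies to $\mathcal P$. Let $W=1+\|R\|_\infty\|\bar x\|_1$, which bounds $|R\cdot x|$ on $\mathcal P$.

*Part (a).* Put $\eta=\min(\varepsilon,\delta)/5$. For $\nu\in[-W,W]$, define
$$\phi_\nu(x)=\max\{\nu-R\cdot x,\ F_1(x),\dots,F_m(x)\}.$$
Find an $\eta$-minimizer $x_\nu\in\mathcal P$, and evaluate $\phi_\nu(x_\nu)$ to within $\eta$. Accept $\nu$ if the result is at most $2\eta$. Every $\nu\le\mathrm{OPT}$ is accepted, and every accepted $\nu$ has $\phi_\nu(x_\nu)\le3\eta$.

Bisect, keeping an accepted lower endpoint and an upper endpoint that is at least $\mathrm{OPT}$. When their distance is at most $\eta$, we have a rational $x\in\mathcal P$ with $R\cdot x\ge\mathrm{OPT}-4\eta$ and all $F_j(x)\le3\eta$.

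Compute $y$ with $X(y)=x$. Apply Proposition 3 to $v^y$, with $\gamma$ smaller than half of every gap between distinct values of $y$, and with $\gamma\|\bar x\|_1\max(\Lambda,\|R\|_\infty)\le\eta$. Then $\Gamma(w)$ is increasing. By (3) and (1), the table $\sigma=w\circ\operatorname{lev}$ satisfies $\|x^\sigma-x\|_1\le\gamma\|\bar x\|_1$. This costs at most $\eta$ in the objective and in each constraint. Equations (3) and (1) also give $x^\sigma$ exactly.

*Part (b).* Let $\kappa=\varepsilon/(4W)$. Mix an optimal point with the strictly feasible point, giving the latter weight $\kappa$. The result satisfies $F_j+\kappa\zeta\le0$ and loses at most $\varepsilon/2$ in reward. Apply (a) to these tightened constraints, with accuracies $\varepsilon/2$ and $\kappa\zeta$.

*Part (c).* Find a rational optimal $x$ by (T2), and compute $y$ with $X(y)=x$. Let $D$ be the linear space of directions that preserve all inequalities of $\mathcal B$ tight at $v^y$. By Step 3 above, $D$ is defined by the tight coordinate bounds and the chain sets $A_j$. So we can compute a basis $b_1,\dots,b_t$ of $D$, with $t\le d$. If $t=0$, Proposition 3 gives $\Gamma(w)=v^y$, and one table suffices.

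Suppose $t\ge1$. Every nonzero slack at $v^y$ is at least $2^{-\mathrm{poly}}$, and so is every gap between distinct values of $y$. For a small enough $\kappa=\varepsilon2^{-\mathrm{poly}}$, the $2t$ points $v^y\pm\kappa b_j$ therefore lie in $\mathcal B$. Apply Proposition 3 to each of them with a small enough $\gamma=\kappa2^{-\mathrm{poly}}$. The resulting vectors $\Gamma(w^{j,\pm})$ have three properties.

- They lie in $v^y+D$, by Proposition 3(ii).
- They are increasing and lie within $\ell_\infty$-distance $\varepsilon/\|\bar x\|_1$ of $v^y$.
- We have $\Gamma(w^{j,\pm})-v^y=\pm\kappa b_j+e^{j,\pm}$, where the coordinates of $e^{j,\pm}$ in the basis have $\ell_1$-norm less than $\kappa$.

Their convex hull contains $v^y$. Otherwise some linear functional $\psi$ on $D$ would be positive on all $2t$ differences. Choose $j$ to maximize $|\psi(b_j)|$, and choose the sign that makes $\psi(\pm b_j)$ negative. The third property then makes $\psi$ negative on that difference, a contradiction.

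Find the convex weights by linear programming. On increasing vectors, the map $v\mapsto X(v\circ\operatorname{lev})$ is linear, because each running minimum is attained at the same level as for $y$. By (3), mixing the tables $w^{j,\pm}\circ\operatorname{lev}$ with these weights gives exactly $x$. By (1), each component is within $\ell_1$-distance $\varepsilon$ of $x$.

*Converse.* Let box $i$ have cost $0$, and value $1$ with probability $q_i$ and $0$ otherwise. With no constraints, $\mathrm{OPT}=\rho(q)$. This is a multiple of $1/N$, where $N$ is the product of the denominators of the $q_i$. Running (a) with $\varepsilon=1/(3N)$ and rounding $R\cdot x^\sigma$ recovers it. ∎

## EC.4. Missing Proofs of Section 4

**Proof of Theorem 3.** By Lemma 1, the policy selects the candidates with the highest positive scores, up to $k$ of them. Let $c_i$ be the weight of the terminal state at which the sampled trajectory of $i$ ends. The pairs $(K_i,c_i)$ are independent, and each $K_i$ has a continuous distribution.

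If $\mathbb E|H_0|\le k$, put $\theta=0$. Otherwise choose $\theta>0$ with $\mathbb E|H_\theta|=k$. Define
$$N=|H_\theta|,\qquad Z'=\sum_{i\in H_\theta}c_i.$$
Both are sums of independent variables in $[-1,1]$, and both have variance at most $\mathbb EN\le k$.

The selected set and $H_\theta$ are nested. They differ in $(N-k)^+$ members if $\theta=0$, and in at most $|N-k|$ members if $\theta>0$. In both cases $|Z-Z'|\le|N-\mathbb EN|$. Hence $Z-\mathbb EZ'$ has $L^2$-norm at most $2\sqrt k$, which gives the variance bound. Moreover,
$$|Z-\mathbb EZ|\le|N-\mathbb EN|+|Z'-\mathbb EZ'|+\sqrt k.$$
By Bernstein's inequality, each of the first two terms is at least $t$ with probability at most $2\exp(-t^2/(2k+4t/3))$.

For the mixture, note that $\mathbb EZ$ is linear in the visit vector, with coefficients in $[-1,1]$. So the mean under each component is within $\varepsilon$ of the overall mean. Conditioning on the component gives both claims. ∎

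**Proof of Theorem 4.**

*Necessity.* Let $x\in\mathcal P$. By Theorem 1, $x$ satisfies (Flow) and $x=x^\sigma$ for some $\sigma$. Condition on $\xi$. Each candidate's score is then a fixed function of her last state.

Let $z^{i,j}(s)$ be the probability that $s$ is a last state whose score is positive and among the $j$ highest of the first $i$ candidates. Then $\Delta^{i,j}$ is the distribution of the holder of position $j$ before candidate $i$ is added. Give $\bot$ the score $0$. Put $e^{i,j}(s,s')=\Delta^{i,j}(s)$ if $s'$ has a higher score than $s$, and $e^{i,j}(s,s')=0$ otherwise.

Candidate $i$ is independent of the earlier ones. She enters the top $j$ exactly when she beats the holder of position $j$, who then leaves it. So (LP) holds. Averaging over $\xi$ preserves (LP) and gives $z^{n,k}(s)=a(s)x(s)$.

*Sufficiency.* Fix $A\subseteq S$. Let $N_i$ count those among the first $i$ candidates whose last state lies in $A$. Write $z^{i,j}(A)$ for the sum of $z^{i,j}$ over $A\cap S_{\le i}$. We prove by induction on $i$ that
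$$z^{i,j}(A)\le\mathbb E\min(j,N_i).\tag{6}$$
This is trivial when $i=0$ or $j=0$. Otherwise, since $\sum_{s'\in S_i}\varphi(s')=1$, (LP) gives
$$z^{i,j}(A)=\sum_{s'\in S_i}\varphi(s')\Big[z^{i-1,j}(A)-\sum_{s\in A}e^{i,j}(s,s')+\mathbf 1\{s'\in A\}\sum_se^{i,j}(s,s')\Big].$$
Here $s$ ranges over $S_{\le i-1}\cup\{\bot\}$. If $s'\notin A$, the bracket is at most $z^{i-1,j}(A)$. If $s'\in A$, it is at most
$$z^{i-1,j}(A)+\sum_{s\notin A}\Delta^{i,j}(s)=1+z^{i-1,j-1}(A).$$
By induction, these two bounds are at most $\mathbb E\min(j,N_{i-1})$ and $\mathbb E\min(j,N_{i-1}+1)$, respectively. Averaging over $s'$ proves (6).

Now fix $U\subseteq S$, and let $A$ consist of the states whose entire path from the start state lies in $U$. By Lemma 2, each $x_i$ is the visit vector of a randomized stopping rule for chain $i$ alone. Under that rule, the right-hand side of (4) equals $\sum_{s\in A\cap S_i}a(s)x(s)$. Summing over $i$ and using (6),
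$$x(I-Q)h^U\le z^{n,k}(A)\le\mathbb E\min(k,N_n)=\rho(q(U)).$$
So $x$ satisfies (Rank), and $x\in\mathcal P$ by Theorem 1.

Finally, there are $O(nkd)$ variables $z$ and $O(kd^2)$ variables $e$, with at most two constraints for each. Since $n\le d$, the size is $O(kd^2)$. ∎
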